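\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newcommand{\C}{{\mathbb C}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\I}{\mathrm i}
\newcommand{\e}{\mathbf e}
\newcommand{\eps}{\varepsilon}
\newcommand{\conv}{\star}
\newcommand{\Gen}{{\mathcal G}}
\newcommand{\Bd}{{\mathcal B}}
\newcommand{\test}{{\mathcal D}}
\newcommand{\Schwartz}{\mathscr{S}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\pairing}[2]{\left\langle#1,#2\right\rangle}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\fr}{fr}
\DeclareMathOperator{\supp}{supp}

\newtheorem*{df}{Definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

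\begin{document}
\title{A nonlinear Malgrange--Ehrenpreis theorem\\ in generalized function algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On a convex open set, every nonlinear polynomial differential equation with constant coefficients and a distribution as right-hand side is shown to have a dense set of complex distribution solutions. The equation holds in the sense of generalized distributions for all standard embeddings into the special Colombeau algebra, and as a limit of regularizations for all mollifiers. Real equations have real solutions up to an additive generalized constant, which vanishes for odd equations and for conservation laws. We also characterize the solvability of arbitrary complex polynomial systems in the sense of generalized distributions.
\end{abstract}

\section{Introduction}
In \cite{weakhom}, continuing \cite{homog}, Vernaeve solves Euler's homogeneity equation on $\R$ and on $\R^d\setminus\{0\}$ in the special Colombeau algebra $\Gen$. The equation is taken \emph{in the sense of generalized distributions} \cite[\S 7.5]{Colombeau84}: both sides must yield the same generalized constant on each ordinary test function. We write $\sim$ for this relation. It is stronger than association, yet for that linear equation it gives answers of the same form as distribution theory.

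Colombeau algebras were introduced for the sake of nonlinear equations, and $\sim$ does not respect products (cf.\ the last remark of \cite{weakhom}). One would therefore like to know which nonlinear equations $P(u)\sim f$ can be solved, and whether one has to leave the distributions to solve them. For linear equations with constant coefficients, the answer is given by the theorem of Malgrange and Ehrenpreis and, for systems, by the fundamental principle \cite{Ehrenpreis,Palamodov}.

The general nonlinear existence theorems known to us change the problem. They regularize the derivatives \cite{CHO}, admit singularities on a nowhere dense set, or pass to an order completion \cite{Rosinger,OR}. Distribution solutions whose nonlinear terms exist only as limits have been found for particular equations. Christ \cite{Christ} constructed them for periodic Schr\"odinger equations, and observed that his method covers many semilinear equations, often after a modification of the nonlinearity. Recent constructions concern the stationary Navier--Stokes equations \cite{LR,ABGN,CH}, the generalized Korteweg--de Vries equation \cite{GMPR} and certain semilinear wave equations \cite{QZ}. Here we treat all polynomial nonlinearities at once.

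Our results are as follows. Let $\Omega\subseteq\R^d$ be open and convex, and let $P(u)$ be any nonlinear polynomial in $u$ and its derivatives. For every $f\in\test'(\Omega)$ there is a complex \emph{distribution} $u$ with
\[P(\iota(u))\sim f\]
for all standard embeddings $\iota\colon\test'\to\Gen$ (Corollary \ref{cor_scalar}). The same $u$ satisfies
\[P(u\conv\rho_\eps)\to f\quad\text{in }\test'(\Omega),\quad\text{for every }\rho\in\Schwartz(\R^d)\text{ with }\textstyle\int\rho=1.\]
So $u$ is a solution in the classical sense of model products \cite[\S 7]{MO92}. These solutions are dense in $\test'(\Omega)$ and can be chosen of arbitrarily small negative regularity. For real $P$ and $f$, there are real solutions of $P(\iota(u))\sim f+c$, where $c$ is a generalized constant, and $c=0$ if the terms of even degree in $P$ form a divergence.

For a system, every linear differential identity among the components of $P$ must hold for $f$. Over $\C$, and over $\R$ under the divergence condition, this is also sufficient for solvability in $\Gen(\Omega)$ (Theorem \ref{thm_fundamental}). It is sufficient for solvability by distributions if no linear equation can be obtained by differentiating and adding the equations (Theorem \ref{thm_systems}). Neither this proviso nor the constant in the real case can be omitted (Example \ref{ex_sharp}).

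We use the fact, made precise in \cite[\S 4]{weakhom}, that $\sim$ ignores frequencies beyond any fixed positive power of $1/\eps$. The idea of cancelling an error by the self-interaction of a much faster oscillation comes from \cite{Shnirelman,Christ} and from convex integration \cite{DLS}. Two further ingredients make it work for every equation. First, we replace building blocks adapted to the equation by trigonometric polynomials that satisfy no differential equation of bounded complexity (section \ref{section_profiles}). Second, we let the amplitudes of each oscillation resonate with the preceding one, so that at low frequencies the new oscillation contributes only constants, however a mollifier distorts it (section \ref{section_distributions}).

\section{Preliminaries}
Throughout, $\K=\R$ or $\C$. Functions, distributions and coefficients are $\K$-valued, except in Fourier expansions. The set $\Omega\subseteq\R^d$ is open and nonempty. For $\Gen(\Omega)$ and its ring of constants $\widetilde\K$, see \cite[\S 1.2]{GKOS}.

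\begin{df}
A net $(T_\eps)_\eps$ in $\test'(\Omega)$ is \emph{weakly negligible} if $\pairing{T_\eps}{\phi}=O(\eps^m)$ for all $\phi\in\test(\Omega)$ and $m\in\N$. For $u=[(u_\eps)_\eps]\in\Gen(\Omega)$, $f\in\test'(\Omega)$ and $c=[(c_\eps)_\eps]\in\widetilde\K$, we write $u\sim f+c$ if $(u_\eps-f-c_\eps)_\eps$ is weakly negligible.
\end{df}

A \emph{mollifier} is a function $\rho\in\Schwartz(\R^d)$ with $\int\rho=1$. We put $\rho_\eps(x)=\eps^{-d}\rho(x/\eps)$. If all higher moments vanish, $\rho$ is a \emph{Colombeau mollifier} and defines a \emph{standard embedding} $\iota$. For $u\in\Schwartz'(\R^d)$, the net $(u\conv\rho_\eps)_\eps$ then represents $\iota(u|_\Omega)$, because the regularizations of a tempered distribution are negligible away from its support.

We need the linear existence theorem of Ehrenpreis, Malgrange and Palamodov \cite{Ehrenpreis,Palamodov}.
\begin{thm}\label{thm_EMP}
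Let $\Omega$ be convex and let $L$ be an $s\times r$ matrix of polynomials. Let $f\in\test'(\Omega)^s$ satisfy $q(\partial)f=0$ for every row $q$ of polynomials with $qL=0$. Then $f=L(\partial)g$ for some $g\in\test'(\Omega)^r$.
\end{thm}

\begin{df}
A \emph{differential polynomial} in the unknowns $X=(X_1,\dots,X_n)$ is a polynomial with constant coefficients in the symbols $\partial^\alpha X_i$. The monomial $\partial^{\alpha_1}X_{i_1}\cdots\partial^{\alpha_l}X_{i_l}$ has \emph{degree} $l$ and \emph{weight} $|\alpha_1|+\dots+|\alpha_l|$. For a polynomial we take the maxima over its monomials. A \emph{divergence} is a sum $\partial_1P_1+\dots+\partial_dP_d$ of derivatives of differential polynomials. A family is \emph{independent} if it is linearly independent modulo divergences.
\end{df}

Grade the differential polynomials by the weight and by the degrees in the separate unknowns. The divergences form a graded subspace. In each nonconstant homogeneous component, fix monomials that form a basis modulo divergences, and call them \emph{basic}. They form an independent family. By induction on the weight, each nonconstant monomial is a linear combination of derivatives $\partial^\alpha B$ of basic monomials, all these derivatives lying in its own homogeneous component.

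For a group $Z=(Z_j)_j$ of unknowns, $E_ZQ$ denotes the vector of variational derivatives $\sum_\alpha(-\partial)^\alpha\big(\partial Q/\partial(\partial^\alpha Z_j)\big)$. The following is classical.
\begin{lemma}\label{lemma_Euler}
If $Q(X,0)=0$ and $E_ZQ=0$, then $Q(X,Z)$ is a divergence.
\end{lemma}
\begin{proof}
We may take $Q$ homogeneous of degree $l\ge1$ in $Z$. By Euler's identity and Leibniz' rule, $lQ-Z\cdot E_ZQ$ is a divergence.
\end{proof}

Let $\Bd$ be the algebra of functions $f$ on $\R^d$ for which $\widehat f$ is a measure with compact support. This support is the \emph{spectrum} of $f$, and $\fr f$ is the maximum of $|\xi|$ on it. Put
\[\norm f=(2\pi)^{-d}|\widehat f|(\R^d),\qquad \av f=(2\pi)^{-d}\widehat f(\{0\}).\]
The \emph{size} of $f$ is $\max(\norm f,\fr f)$. For vectors, we take maxima over the components. We have
\[\sup|f|\le\norm f,\quad\norm{fg}\le\norm f\norm g,\quad\norm{\partial_jf}\le\fr f\,\norm f,\quad\norm{f-\av f}\le\norm f.\]
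Let $\Pi_\mu$ be the operator that restricts $\widehat f$ to the ball $|\xi|\le\mu$. It does not increase the norm, and
\begin{equation}\label{eqn_high}
|\pairing{f-\Pi_\mu f}{\phi}|\le C_{m,\phi}\,\mu^{-m}\norm f,\qquad\forall\phi\in\test(\R^d),\ \forall m\in\N.
\end{equation}
For $\sigma>0$, $\Bd^{-\sigma}$ is the Banach space of those $u\in\Schwartz'(\R^d)$ for which $\widehat u$ is a measure with $\int(1+|\xi|)^{-\sigma}\,d|\widehat u|<\infty$. For such $u$, the function $(1-\Delta)^{-\sigma/2}u$ is bounded and continuous.

\begin{lemma}\label{lemma_smoothing}
Let $\mathcal T\subset\test'(\Omega)$ be bounded. There are maps $S_\mu\colon\mathcal T\to\Bd$ $(\mu\ge1)$ such that $S_\mu T$ has size at most $\mu$, $\av S_\mu T=0$, and
\[\sup_{T\in\mathcal T}|\pairing{S_\mu T-T}{\phi}|=O(\mu^{-m}),\qquad\forall\phi\in\test(\Omega),\ \forall m\in\N.\]
\end{lemma}
\begin{proof}
Take a locally finite partition of unity $(\psi_i)_{i\ge1}$ in $\test(\Omega)$ and a compact exhaustion $(K_l)_l$ of $\Omega$. Let $\chi$ be a real, even test function, supported in the unit ball and equal to $1$ near $0$. By the uniform boundedness principle, $|\widehat{\psi_iT}(\xi)|\le C_i(1+|\xi|)^{s_i}$ on $\mathcal T$, with $s_i\in\N$. Let $S_{i,\mu}T$ have Fourier transform $\chi(\mu^{-\delta_i}\xi)\widehat{\psi_iT}(\xi)$, where $\delta_i=1/(2s_i+2d)$. Then $\norm{S_{i,\mu}T}\le C_i'\mu^{1/2}$.

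For fixed $i$, $m$ and $\phi$, we have $\pairing{S_{i,\mu}T-\psi_iT}{\phi}=O(\mu^{-m})$. Also $S_{i,\mu}T=O(\mu^{-m})$ on compact sets disjoint from $\supp\psi_i$. Both estimates are uniform in $T$. Let $J=J(\mu)\ge0$ tend to infinity so slowly that $\sum_{i\le J}C_i'\le\mu^{1/2}$ and that $|S_{i,\mu}T|\le\mu^{-J}/J$ on $K_l$ whenever $i,l\le J$ and $K_l\cap\supp\psi_i=\emptyset$. Then $S_\mu=\sum_{i\le J}S_{i,\mu}$ has the stated properties.
\end{proof}

\section{Free profiles and their modulations}\label{section_profiles}
\begin{df}
A \emph{profile} is a vector of elements of $\Bd$ with finite spectra. A profile $W$ is \emph{$N$-free} if $P(W)\ne0$ for every nonzero differential polynomial $P$ of degree and weight at most $N$.
\end{df}

\begin{lemma}\label{lemma_free}
Let $N\in\N$, let $\omega_1,\dots,\omega_n\in\K$ be roots of unity, and let $p_0\ne0$ be a homogeneous polynomial. There are an $N$-free profile $W$ and $\tau\in\R^d$ such that
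\begin{enumerate}
\item $W_i(y+\tau)=\omega_iW_i(y)$ for $i=1,\dots,n$;
\item $p_0(\zeta)\ne0$ for each nonzero sum $\zeta$ of at most $N$ points of the spectrum of $W$.
\end{enumerate}
\end{lemma}
\begin{proof}
The polynomials in question form a finite dimensional space of functions on $N$-jets. Hence evaluation at some finite set of jets is injective on this space, and remains so if the jets are moved slightly. Choose $l$ with $\omega_i^l=1$ for all $i$, and let $\tau=(2\pi/l,0,\dots,0)$. Take a test function on $(0,2\pi/l)\times(0,2\pi)^{d-1}$ that has these jets at distinct points. Extend it to a $2\pi\Z^d$-periodic function satisfying (1). The partial sum $W$ of its Fourier series over a large ball is $N$-free and satisfies (1).

For $S\in GL_d(\R)$, the profile $W\circ S$ is again $N$-free and satisfies (1) with $S^{-1}\tau$. It satisfies (2) if $S$ avoids the zeros of finitely many nonzero polynomials $S\mapsto p_0(S^{\mathsf T}\zeta)$.
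\end{proof}

The next lemma is a slow modulation argument of WKB type. The unknowns $X$, and with them $W$ and the $V_i$, may be absent.

\begin{lemma}\label{lemma_modulation}
Let $(W,H)$ be an $N$-free profile for the unknowns $(X,Z)$, and let $V_1,\dots,V_s$ be profiles with as many components as $W$. Let $Q_1,\dots,Q_r$ be independent, of degree and weight at most $N$, with $Q_j(X,0)=0$. There is a constant $C$ with the following property. If $0<\eta\le1/C$ and $a_i,f_j\in\Bd$ have size at most $\eta$, then some vector $z$ of size at most $C$ satisfies
\[\Big\Vert\Pi_{\sqrt\eta}\,Q_j\Big(W+\sum_ia_iV_i,\,z\Big)-\av Q_j(W,H)-f_j\Big\Vert\le C\eta^N,\qquad j=1,\dots,r.\]
\end{lemma}
\begin{proof}
By freeness and lemma \ref{lemma_Euler}, the profiles $(E_ZQ_j)(W,H)$ are linearly independent. In the span of their complex conjugates we thus find $Y_1,\dots,Y_r$ with $\av\big((E_ZQ_j)(W,H)\cdot Y_l\big)=\delta_{jl}$. We look for $z=H+\sum_lt_lY_l$. Expanding the profiles gives a finite sum
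\[Q_j\Big(W+\sum_i a_iV_i,\,z\Big)=\sum_\zeta\Phi_{j,\zeta}(a,t)\,e^{\I\zeta y},\]
where the $\Phi_{j,\zeta}$ are fixed differential polynomials. By the choice of the $Y_l$,
\[\Phi_{j,0}(a,t)=\av Q_j(W,H)+t_j+\Psi_j(a,t),\]
where $\Psi_j$ has coefficients in $\K$ and contains none of the monomials $1,t_1,\dots,t_r$.

Put $t^0=0$ and $t^{m+1}=f-\Psi(a,t^m)$. For $m\le N+1$, the size of $t^m$ is $O(\eta)$. Each monomial of $\Psi$ that involves $t$ has a second factor or a derivative. Hence $\norm{t^{m+1}-t^m}\le C\eta\norm{t^m-t^{m-1}}$ for $1\le m\le N$. With $t=t^N$ we obtain $\norm{t+\Psi(a,t)-f}\le C\eta^N$. Finally, $\fr\Phi_{j,\zeta}(a,t)=O(\eta)$, so for small $\eta$ the operator $\Pi_{\sqrt\eta}$ retains exactly the term $\zeta=0$.
\end{proof}

\section{Nonlinear systems in $\Gen(\Omega)$}\label{section_G}
Let $B_1,B_2,\dots$ be the basic monomials in $X_1,\dots,X_n$, with degrees $k_j$ and weights $w_j$.

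\begin{thm}\label{thm_table}
Let $(g_j)_j$ be any sequence in $\test'(\Omega)$. There are $u\in\Gen(\Omega)^n$ and $c_j\in\widetilde\K$ with
\[B_j(u)\sim g_j+c_j,\qquad\forall j.\]
Here $c_j=0$ if $\K=\C$ or if $k_j$ is odd.
\end{thm}
\begin{proof}
For each $N\ge1$, fix an $N$-free profile $H$ with $H(y+\tau)=\omega H(y)$, where $\omega=-1$ if $\K=\R$ and $\omega=e^{2\pi\I/(N+1)}$ if $\K=\C$. Apply lemma \ref{lemma_modulation}, without $W$, to those $B_j$ with $k_j,w_j\le N$. Take $\eta=\sqrt\eps$ and
\[f_j(y)=\eps^{k_j+w_j}(S_{1/\eta}\,g_j)(\eps y),\]
using lemma \ref{lemma_smoothing} for the set $\{g_j\}$. These functions have size at most $\eta$. Let $N=N(\eps)$ tend to infinity so slowly that $C\le\ln(1/\eps)$ for small $\eps$.

The functions $u_\eps(x)=\eps^{-1}z(x/\eps)$ have size at most $C/\eps$, so they define $u\in\Gen(\Omega)^n$. Put $c_{j,\eps}=\eps^{-k_j-w_j}\av B_j(H)$. For each fixed $j$, the net
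\[\Pi_{\eps^{-3/4}}B_j(u_\eps)-c_{j,\eps}-S_{1/\eta}\,g_j\]
is negligible in norm. By (\ref{eqn_high}) and lemma \ref{lemma_smoothing}, $B_j(u)\sim g_j+c_j$. Translation by $\tau$ shows that $\av B_j(H)=0$ unless $\omega^{k_j}=1$.
\end{proof}

\begin{cor}\label{cor_free}
If a finite sum $\sum_jq_j(\partial)B_j$ vanishes, then all the polynomials $q_j$ vanish.
\end{cor}
\begin{proof}
Take $\Omega=\R^d$, $g_l=\delta$ and $g_j=0$ for $j\ne l$. Then $0\sim q_l(\partial)\delta+c$ for some $c\in\widetilde\K$. Testing away from the origin gives $c=0$. Hence $q_l=0$.
\end{proof}

Now let $P=(P_1,\dots,P_s)$ be a column of differential polynomials without constant terms (these can be moved to the right-hand side).

\begin{df}
We call $f\in\test'(\Omega)^s$ \emph{compatible} with $P$ if $q(\partial)f=0$ for every row $q$ of polynomials with $q(\partial)P=0$. We call $P$ \emph{balanced} if $\K=\C$, or if $\K=\R$ and the terms of even degree of each $P_i$ add up to a divergence.
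\end{df}

\begin{thm}\label{thm_fundamental}
Let $\Omega$ be convex and $f\in\test'(\Omega)^s$.
\begin{enumerate}
\item If $P$ is balanced, then $P(u)\sim f$ has a solution $u\in\Gen(\Omega)^n$ iff $f$ is compatible with $P$.
\item For arbitrary $P$ and compatible $f$, there are $u\in\Gen(\Omega)^n$ and $c\in\widetilde\K^s$ with $P(u)\sim f+c$.
\end{enumerate}
\end{thm}
\begin{proof}
Compatibility is necessary, since $\sim$ is preserved by sums and derivatives. Conversely, write $P=L(\partial)B$, where $B$ is a finite column of basic monomials. If $qL=0$, then $q(\partial)P=0$, so $q(\partial)f=0$. By theorem \ref{thm_EMP}, $f=L(\partial)g$. Theorem \ref{thm_table} gives $u$ with
\[P_i(u)\sim f_i+\sum_jL_{ij}(0)c_j.\]
If $\K=\C$, all $c_j$ vanish. If $\K=\R$, only even $k_j$ contribute. Modulo divergences, the even part of $P_i$ is the sum of the $L_{ij}(0)B_j$ with $k_j$ even. So these $L_{ij}(0)$ vanish if $P$ is balanced.
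\end{proof}

\section{Distributions with prescribed products}\label{section_distributions}
We now replace the net of theorem \ref{thm_table} by the regularizations of a single distribution. The operators $T$ and $p(\partial)$ below will absorb the linear part of an equation.

\begin{thm}\label{thm_main}
Let $B_1,\dots,B_r$ be independent monomials in $X_1,\dots,X_n$, of degrees $k_j\ge2$. Let $g\in\test'(\Omega)^r$, let $T$ be an $r\times n$ matrix of linear differential operators with coefficients in $\mathcal C^\infty(\Omega)$, let $p\ne0$ be a polynomial, and let $0<\sigma\le1$. There are $u,v\in(\Bd^{-\sigma})^n$ with $u=p(\partial)v$ such that, for every mollifier $\rho$ and suitable numbers $c_{j,\eps}$,
\begin{equation}\label{eqn_main}
B_j(u\conv\rho_\eps)-c_{j,\eps}-(g+Tv)_j\to0\quad\text{in }\test'(\Omega),\qquad j=1,\dots,r.
\end{equation}
For Colombeau mollifiers, these nets are weakly negligible. We have $c_{j,\eps}=0$ if $\K=\C$ or if $k_j$ is odd. The restrictions to $\Omega$ of such $u$ are dense in $\test'(\Omega)^n$.
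\end{thm}

The proof occupies this section. Its main difficulty can be seen for $B=X^3$. Adding a fast oscillation $w$ to $u$ creates low frequency terms in both $w^3$ and $3uw^2$. A mollifier may damp $w$ by any factor, so these terms cannot be played off against each other. Each must be harmless by itself. This is the content of proposition \ref{prop_invisible}(2).

\paragraph{Profiles.}
Let $k$ bound the degrees $k_j$ and the weights $w_j$ of the $B_j$, and put $k_0=0$. Let $\omega=-1$ if $\K=\R$, and $\omega=e^{2\pi\I/(k+1)}$ if $\K=\C$. Introduce further unknowns $Z=(Z_0,\dots,Z_r)$, and let $\e=(1,0,\dots,0)\in\K^{r+1}$. Let $p_0$ be the principal part of $p$. For each $N\ge k$, fix by lemma \ref{lemma_free} an $N$-free profile $(W,H)$ for $(X,Z)$ with
\[W(y+\tau)=\omega W(y),\qquad H_j(y+\tau)=\omega^{k_j}H_j(y).\]
Put $F_j=(E_XB_j)(W)-\av(E_XB_j)(W)$. Since $E_XB_j$ has no constant term, freeness and lemma \ref{lemma_Euler} show that $F_1,\dots,F_r$ are linearly independent. Let $V_1,\dots,V_r$ be the dual basis in the span of the $\overline{F_j}$, and put $V_0=W$. Translation by $\tau$ multiplies $F_j$ by $\omega^{k_j-1}$, and profiles with different multipliers are orthogonal. Hence
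\begin{gather}
\av\big((E_XB_j)(W)\cdot V_l\big)=\delta_{jl}\qquad(1\le j,l\le r),\label{eqn_dual}\\
V_j(y+\tau)=\omega^{1-k_j}V_j(y)\qquad(0\le j\le r).\label{eqn_twist}
\end{gather}
The spectra of $V_0,\dots,V_r$ contain neither $0$ nor a zero of $p_0$.

Give each factor $\partial^\alpha X_i$ the \emph{charge} $1$ and each factor $\partial^\alpha Z_j$ the charge $k_j$. The charge of a monomial is the sum of the charges of its factors, modulo the order of $\omega$. Monomials of charge $0$ are \emph{neutral}. Thus $B_j$ is neutral iff $\K=\R$ and $k_j$ is even. Let $Q^\circ$ be the sum of the neutral terms of $Q$, and put
\[Q[u,z]=Q(u,z)-\av Q^\circ(u,z).\]
This expression is linear in $Q$, commutes with differentiation, and vanishes for constant $Q$. Since $Z_0$ is neutral, the substitutions $Z=0$, $Z=\e$ and $Z\mapsto Z-\e$ preserve charges.

\paragraph{Parameters.}
Fix an arbitrary profile $v_0$ and put $u_0=p(\partial)v_0$. Let $\kappa=(16k+12)/\sigma$. For large $\lambda$, put
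\[\lambda_\nu=\lambda^{\kappa^\nu},\qquad A_\nu=\lambda_\nu^{\sigma/2}=\lambda_{\nu-1}^{8k+6},\qquad\eta_\nu=\lambda_{\nu-2}^{-1/2},\qquad\Pi^\nu=\Pi_{\lambda_\nu\sqrt{\eta_\nu}}\qquad(\nu\in\Z).\]
We also use integers $4\kappa^2(k+1)\le N_1\le N_2\le\dots$ tending to infinity. Then $\eta_\nu^{N_\nu}\le\lambda_\nu^{-2k-2}$ for $\nu\ge1$, and $\eta_\nu^{N_\nu}=O(\lambda_\nu^{-m})$ for each $m$. We write $V_{\nu,j}$ for the profiles $V_j$ belonging to $N=N_\nu$.

At stage $\nu$, the letter $C$ denotes constants that depend only on the data, on $v_0$ and on $N_{\nu+1}$. Let $N_\nu$ increase so slowly that $C\le\ln\lambda_\nu$ for all $\nu\ge1$ and all large $\lambda$. A fixed positive power of $\lambda_\nu$ then absorbs $C$ at all stages, provided that $\lambda$ is large enough. We assume this from now on.

\paragraph{The sequence.}
We shall construct $z_\nu\in\Bd^{r+1}$ and
\[u_\nu(x)=u_{\nu-1}(x)+A_\nu\sum_{j=0}^rz_{\nu,j}(x)V_{\nu,j}(\lambda_\nu x),\qquad\nu\ge1,\]
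with the following properties.
\begin{enumerate}
\item[(a$_\nu$)] $u_{\nu-1}$ and $z_\nu$ have size at most $\lambda_{\nu-1}^2$, and $\norm{z_\nu-\e}\le\eta_\nu$.
\item[(b$_\nu$)] For each monomial $P(X)$ of degree $l\le k$ and weight $w\le N_\nu$,
\[\norm{\Pi^{\nu-1}P[u_\nu]}\le A_\nu^l\lambda_\nu^w\lambda_{\nu-1}^{-k-1}.\]
\end{enumerate}
We first record some consequences of (a$_1$), \dots, (a$_\nu$). The size of $u_\nu$ is at most $\lambda_\nu^2$. The increment $u_\nu-u_{\nu-1}$ has norm at most $CA_\nu$, and on its spectrum
\begin{equation}\label{eqn_shell}
\lambda_\nu/C\le|\xi|\le C\lambda_\nu,\qquad|p(\I\xi)|\ge1/C.
\end{equation}
Dividing its Fourier transform by $p(\I\xi)$ defines $v_\nu-v_{\nu-1}$, so that $p(\partial)v_\nu=u_\nu$. Both increments have norm at most $C\lambda_\nu^{-\sigma/2}$ in $\Bd^{-\sigma}$. In particular, $v_\nu$ lies in the ball of radius $1$ around $v_0$ in $(\Bd^{-\sigma})^n$. The image of this ball under $v\mapsto g+Tv$ is bounded. Apply lemma \ref{lemma_smoothing} to this image once and for all, and put
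\[G_\nu=S_{\lambda_{\nu-1}}(g+Tv_\nu).\]

For $P(X)$ of degree at most $k$, define $P^{(\nu)}(X,Z)$ by the finite expansion
\[P\Big(X+A_\nu\sum_jZ_jV_{\nu,j}(\lambda_\nu x)\Big)=P^{(\nu)}(X,Z)+\sum_{\zeta\ne0}P^{(\nu)}_\zeta(X,Z)\,e^{\I\lambda_\nu\zeta x}.\]
Then $P^{(\nu)}(X,0)=P(X)$. The map $P\mapsto P^{(\nu)}$ preserves charges. Indeed, by (\ref{eqn_twist}), a product of derivatives of components of $V_{j_1},\dots,V_{j_m}$ has mean zero unless $k_{j_1}+\dots+k_{j_m}\equiv m$. The operator $\Pi^\nu$ separates the first term of the expansion from the others, so
\begin{equation}\label{eqn_mean}
\Pi^\nu P[u_\nu]=P^{(\nu)}[u_{\nu-1},z_\nu],\qquad\fr\big(\Pi^\nu P[u_\nu]\big)\le k\lambda_{\nu-1}^2.
\end{equation}

Let $P$ be a monomial as in (b$_\nu$). Then $A_\nu^{-l}\lambda_\nu^{-w}P^{(\nu)}$ is a polynomial, with coefficients bounded by $C$, in the quantities $A_\nu^{-1}\lambda_\nu^{-|\alpha|}\partial^\alpha X_i$ and $\lambda_\nu^{-|\alpha|}\partial^\alpha Z_j$. Its terms that contain neither $X$ nor a derivative form the ordinary polynomial
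\[\beta^{(\nu)}_P(Z)=\av P\Big(\sum_jZ_jV_{\nu,j}\Big),\qquad Z\in\K^{r+1}.\]
At $(u_{\nu-1},z_\nu)$, each other term has a factor of norm at most $C\lambda_{\nu-1}^2/A_\nu$, and all factors have norm at most $C$. Hence
\begin{equation}\label{eqn_beta}
\norm{A_\nu^{-l}\lambda_\nu^{-w}P^{(\nu)}[u_{\nu-1},z]-\beta^{(\nu)}_P[z]}\le\lambda_{\nu-1}^{-k-2}
\end{equation}
for $z=z_\nu$. For $z=0$ and $z=\e$, the same estimate needs only the bound on the size of $u_{\nu-1}$, and in these two cases $\beta^{(\nu)}_P[z]=0$.

We start with $z_1=\e$. Then (a$_1$) holds, and (b$_1$) follows from (\ref{eqn_mean}) and (\ref{eqn_beta}). For the induction step, put
\[\ell_Q(b)=\frac{d}{dt}Q(0,\e+tb)\Big|_{t=0},\qquad Q_j=B_j^{(\nu+1)},\]
and let $|Q|$ be the sum of the moduli of the coefficients of $Q$.

\begin{prop}\label{prop_step}
Let $z_1,\dots,z_\nu$ satisfy the conditions up to stage $\nu$. There are $b_\nu$ and $z_{\nu+1}$ in $\Bd^{r+1}$ such that {\rm(a$_{\nu+1}$)} and {\rm(b$_{\nu+1}$)} hold, and such that each $Q(X,Z)$ of degree at most $k$ and weight $w\le N_\nu$ satisfies
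\begin{equation}\label{eqn_key}
\Pi^\nu Q[u_\nu,z_{\nu+1}]=\Pi^{\nu-1}Q[u_\nu,0]+(\Pi^\nu-\Pi^{\nu-1})Q[u_\nu,\e]+\ell_Q(b_\nu)+R_Q,
\end{equation}
where $\norm{R_Q}\le C|Q|\lambda_\nu^{k+w}\eta_\nu^{N_\nu}$. Moreover,
\begin{equation}\label{eqn_target}
\Pi^\nu B_j[u_{\nu+1}]=G_{\nu,j}+R_{Q_j},\qquad j=1,\dots,r.
\end{equation}
\end{prop}
\begin{proof}
\emph{Choice of $b_\nu$.} For $j=1,\dots,r$, let $D_j=A_{\nu+1}^{k_j}\lambda_{\nu+1}^{w_j}$ and
\begin{equation}\label{eqn_h}
h_{\nu,j}=D_j^{-1}\big(G_{\nu,j}-\Pi^{\nu-1}Q_j[u_\nu,0]-(\Pi^\nu-\Pi^{\nu-1})Q_j[u_\nu,\e]\big).
\end{equation}
By (\ref{eqn_mean}), $\fr h_\nu\le k\lambda_{\nu-1}^2$. By (\ref{eqn_beta}) at stage $\nu+1$, with $z=0$ and $z=\e$, we have $\norm{h_\nu}\le C\lambda_\nu^{-k-2}$.

Consider vectors $b$ with $b_0=0$, identified with $(b_1,\dots,b_r)$. By (\ref{eqn_dual}),
\[\ell_{Q_j}(b)=D_j\,(b+K_\nu b)_j,\]
where $K_\nu$ is a matrix of polynomials in $\lambda_{\nu+1}^{-1}\partial$. These have degree at most $k$, coefficients bounded by $C$, and no constant term. On the Banach space of vectors with $\fr b\le k\lambda_{\nu-1}^2$, the norm of $K_\nu$ is at most $\lambda_\nu^{-1}$. So we can solve
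\begin{equation}\label{eqn_b}
b_\nu+K_\nu b_\nu=h_\nu,\qquad\norm{b_\nu}\le C\lambda_\nu^{-k-2},\qquad\fr b_\nu\le k\lambda_{\nu-1}^2.
\end{equation}
If $Z_j$ is neutral and $j\ge1$, then $B_j$ is neutral, and $\av b_{\nu,j}=\av h_{\nu,j}=0$.

\emph{Choice of $z_{\nu+1}$.} The map
\[\pi(Q)=\Pi^{\nu-1}Q[u_\nu,0]+\ell_Q(b_\nu)\]
is linear and commutes with differentiation. For neutral $Q$, $\av\pi(Q)=0$. Let $\mathcal M$ be the set of monomials in $(X,Z)$ that involve $Z$ and have degree at most $k$ and weight at most $N_\nu$. For $M\in\mathcal M$ of weight $w$, put
\[\widetilde M(X,Z)=\lambda_\nu^{-w}M\big(A_\nu^{-1}X,\ \lambda_{\nu-1}(Z-\e)\big).\]
The polynomial $\widetilde M(X,0)$ is either $0$ or $\pm\lambda_{\nu-1}^iA_\nu^{-l}\lambda_\nu^{-w}P$, with $i\le k$ and $P$ as in (b$_\nu$). Also $\ell_{\widetilde M}=0$ unless $M$ is linear. Therefore
\[\Vert\pi(\widetilde M)\Vert\le\lambda_{\nu-1}^{-1}+\lambda_{\nu-1}\norm{b_\nu}\le\eta_\nu,\qquad\fr\pi(\widetilde M)\le k\lambda_{\nu-1}^2\le\eta_\nu\lambda_\nu.\]

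Pass to the variable $y=\lambda_\nu x$. By (a$_\nu$), the function $U=u_\nu/A_\nu$ equals $W$ plus a combination of the $V_{\nu,j}$ and of the unit vectors of $\K^n$, with coefficients of size at most $\eta_\nu$. Apply lemma \ref{lemma_modulation} with $N=N_\nu$ and $\eta=\eta_\nu$ to the basic monomials $M\in\mathcal M$, with the functions $\pi(\widetilde M)$ as targets. From the resulting $z$, define
\[z_{\nu+1}(x)=\e+\lambda_{\nu-1}^{-1}z(\lambda_\nu x).\]
Then (a$_{\nu+1}$) holds. Since $\widetilde M(u_\nu,z_{\nu+1})(x)=M(U,z)(\lambda_\nu x)$, the function
\[\Pi^\nu\widetilde M(u_\nu,z_{\nu+1})-\av M(W,H)-\pi(\widetilde M)\]
has norm at most $C\eta_\nu^{N_\nu}$. If $M$ is not neutral, then $\av M(W,H)=0$. If $M$ is neutral, we subtract from this function its mean. In both cases,
\begin{equation}\label{eqn_M}
\big\Vert\Pi^\nu\widetilde M[u_\nu,z_{\nu+1}]-\pi(\widetilde M)\big\Vert\le C\eta_\nu^{N_\nu}.
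\end{equation}
Applying $\lambda_\nu^{-1}\partial_i$ does not increase the norm in (\ref{eqn_M}). As each $M\in\mathcal M$ is a combination of derivatives of basic monomials in $\mathcal M$, (\ref{eqn_M}) holds for all $M\in\mathcal M$.

Now $Q-Q(X,\e)$ is a combination of the $\widetilde M$ with coefficients bounded by $C|Q|\lambda_\nu^{k+w}$, and
\[\pi\big(Q-Q(X,\e)\big)=\Pi^{\nu-1}\big(Q[u_\nu,0]-Q[u_\nu,\e]\big)+\ell_Q(b_\nu).\]
This proves (\ref{eqn_key}).

\emph{The remaining assertions.} Take $Q=Q_j$ in (\ref{eqn_key}). Since $\ell_{Q_j}(b_\nu)=D_jh_{\nu,j}$, equation (\ref{eqn_mean}) at stage $\nu+1$ gives (\ref{eqn_target}). Next, let $P$ be as in (b$_{\nu+1}$), and take $Q=\beta_P^{(\nu+1)}$, which has weight $0$. The first two terms on the right of (\ref{eqn_key}) vanish, so
\[\big\Vert\Pi^\nu\beta_P^{(\nu+1)}[z_{\nu+1}]\big\Vert\le C\norm{b_\nu}+C\lambda_\nu^k\eta_\nu^{N_\nu}\le C\lambda_\nu^{-k-2}.\]
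With (\ref{eqn_mean}) and (\ref{eqn_beta}) at stage $\nu+1$, this gives (b$_{\nu+1}$).
\end{proof}

Let $u$ and $v$ be the limits of $u_\nu$ and $v_\nu$ in $(\Bd^{-\sigma})^n$, and put $G=g+Tv$. We call a sequence of distributions weakly negligible if its value on each $\phi\in\test(\Omega)$ is $O(\lambda_\nu^{-m})$ for all $m$. By (\ref{eqn_high}), this holds for functions annihilated by $\Pi^{\nu-1}$ whose norms are bounded by a fixed power of $\lambda_\nu$. We call these \emph{high frequency terms}.

\begin{prop}\label{prop_invisible}
The following sequences are weakly negligible:
\begin{enumerate}
\item $B_j[u_\nu]-G_j$, for $j=1,\dots,r$;
\item $Q[u_\nu,z_{\nu+1}]-Q[u_\nu,0]$, for each fixed $Q(X,Z)$ of degree at most $k$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) By (\ref{eqn_high}) and (\ref{eqn_shell}), $v-v_\nu$ is weakly negligible. Hence so is $T(v-v_\nu)$, and by lemma \ref{lemma_smoothing} so is $G_\nu-G$. In (\ref{eqn_target}), $Q_j$ has weight at most $k$ and $|Q_j|\le CD_j$. So $\norm{R_{Q_j}}=O(\lambda_\nu^{-m})$ for all $m$. Finally, $(1-\Pi^\nu)B_j[u_{\nu+1}]$ is a high frequency term.

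(2) By (\ref{eqn_h}), $D_jh_{\nu,j}$ equals $G_{\nu,j}-B_j[u_\nu]$ up to high frequency terms. Thus $h_\nu$ is weakly negligible. For fixed $m$, (\ref{eqn_b}) gives
\[b_\nu=\sum_{i<m}(-K_\nu)^ih_\nu+(-K_\nu)^mb_\nu.\]
The sum is weakly negligible, because the operators have bounded order and bounded constant coefficients. The last term has norm $O(\lambda_\nu^{-m})$. Hence $b_\nu$ is weakly negligible, and so is $\ell_Q(b_\nu)$. For large $\nu$, (\ref{eqn_key}) applies to $Q$. It shows that the sequence in (2) equals $\ell_Q(b_\nu)+R_Q$ up to high frequency terms.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm_main}]
Let $\rho$ be a mollifier. For small $\eps$, define $\nu=\nu(\eps)$ by
\[\lambda_{\nu+1}^{1/2}\le1/\eps<\lambda_{\nu+2}^{1/2}.\]
Then $1/\eps$ lies between two fixed positive powers of $\lambda_\nu$, and $\eps\lambda_\nu^2\le\lambda_\nu^{-4k-1}$. For $i\ge\nu+2$, we have $\eps|\xi|\ge\lambda_i^{1/2}/\ln\lambda_i$ on the spectrum of $u_i-u_{i-1}$. As $\widehat\rho\in\Schwartz$, the net $(u-u_{\nu+1})\conv\rho_\eps$ and all its derivatives are negligible, uniformly on $\R^d$.

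Fix $m\ge1$. Below, $m_0$ denotes exponents that do not depend on $m$. On the spectra of $u_\nu$ and $z_{\nu+1}$, we have $|\eps\xi|\le\lambda_\nu^{-1}$. Expand $\widehat\rho(\eps\xi)$ and $\widehat\rho(\eps\lambda_{\nu+1}\zeta+\eps\xi)$ in powers of $\eps\xi$, for $\zeta$ in the spectra of the $V_{\nu+1,j}$. This gives
\[u\conv\rho_\eps=\sum_{|\alpha|<m}\gamma_{\alpha,\eps}\,\partial^\alpha u_\nu+A_{\nu+1}\sum_{l=0}^r\sum_{|\alpha|<m}\partial^\alpha z_{\nu+1,l}\;V_{l,\alpha,\eps}(\lambda_{\nu+1}x)+r_\eps.\]
Here $\gamma_{\alpha,\eps}=O(1)$, and the derivatives of $r_\eps$ of order at most $k$ are uniformly $O(\lambda_\nu^{m_0-m})$. The first sum equals $u_\nu\conv\rho_\eps$ up to an error of the same kind. The profile $V_{l,\alpha,\eps}$ has norm $O(\ln\lambda_\nu)$, and its spectrum is contained in that of $V_{\nu+1,l}$. So it also satisfies (\ref{eqn_twist}).

Insert this expression into $B_j$ and expand the profiles. Up to high frequency terms and a uniform error $O(\lambda_\nu^{m_0-m})$, we obtain
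\[B_j(u\conv\rho_\eps)-B_j(u_\nu\conv\rho_\eps)=Q_\eps(u_\nu,z_{\nu+1})-Q_\eps(u_\nu,0).\]
Here $Q_\eps$ is a combination of monomials of degree at most $k$, weight at most $k(m+1)$ and charge $k_j$, with coefficients $O(\lambda_\nu^{m_0})$. Proposition \ref{prop_invisible}(2) applies to each of these finitely many monomials.

Let $\phi\in\test(\Omega)$, and assume $\int\phi=0$ if $B_j$ is neutral. For polynomials of charge $k_j$, square and round brackets then give the same value on $\phi$. Since $m$ is arbitrary, $\pairing{B_j(u\conv\rho_\eps)-B_j(u_\nu\conv\rho_\eps)}{\phi}$ is negligible. By proposition \ref{prop_invisible}(1), so is $\pairing{B_j(u_\nu)-G_j}{\phi}$. Further, as $u_\nu$ has size at most $\lambda_\nu^2$,
\[\norm{B_j(u_\nu\conv\rho_\eps)-B_j(u_\nu)}=O\Big(\lambda_\nu^{4k}\sup_{|\xi|\le\lambda_\nu^2}|\widehat\rho(\eps\xi)-1|\Big).\]
This is $O(\lambda_\nu^{-1})$, and it is negligible for Colombeau mollifiers. We obtain (\ref{eqn_main}), with the stated rate, by taking $c_{j,\eps}=0$ if $B_j$ is not neutral, and otherwise
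\[c_{j,\eps}=\pairing{B_j(u\conv\rho_\eps)-G_j}{\phi_0}\]
for a fixed $\phi_0\in\test(\Omega)$ with $\int\phi_0=1$.

Finally, $u\to p(\partial)v_0$ in $(\Bd^{-\sigma})^n$ as $\lambda\to\infty$. The profiles $p(\partial)v_0$ are dense in $\test'(\Omega)^n$ by the Hahn--Banach theorem: if a test function annihilates all of them, its Fourier transform vanishes on a dense set.
\end{proof}

\section{Nonlinear equations in $\test'(\Omega)$}
Let $P$ be a system as in section \ref{section_G}.

\begin{df}
A \emph{linear consequence} of $P$ is a nonzero linear differential polynomial of the form $q(\partial)P$, where $q$ is a row of polynomials.

We call $u\in\Schwartz'(\R^d)^n$ a \emph{model solution} of $P(u)=f$ on $\Omega$ if $P(u\conv\rho_\eps)-f$ tends to $0$ in $\test'(\Omega)^s$ for every mollifier, and is weakly negligible for every Colombeau mollifier. The second condition says that $P(\iota(u))\sim f$ for every standard embedding. We speak of a model solution \emph{up to constants} if both conditions hold after subtraction of constant vectors $c_\eps$, which may depend on $\rho$.
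\end{df}

\begin{thm}\label{thm_systems}
Let $\Omega$ be convex, let $\sigma>0$, and let $P$ have no linear consequence. If $f\in\test'(\Omega)^s$ is compatible with $P$, then the model solutions up to constants of $P(u)=f$ that belong to $(\Bd^{-\sigma})^n$ are dense in $\test'(\Omega)^n$. If $P$ is balanced, the same holds for model solutions. Conversely, a model solution can exist only for compatible $f$.
\end{thm}
\begin{proof}
The last assertion is clear. We may assume $\sigma\le1$. Write $P=\Lambda(\partial)X+L(\partial)B$, where $B$ is a column of basic monomials of degree at least $2$. If $qL=0$, then $q(\partial)P=(q\Lambda)(\partial)X$. By hypothesis this vanishes, so $q\Lambda=0$ and $q(\partial)f=0$.

By theorem \ref{thm_EMP}, $f=L(\partial)g$. By linear algebra over the field of rational functions, the columns of $\Lambda$ lie in the span of the columns of $L$. Clearing denominators, we find a polynomial $p\ne0$ and a polynomial matrix $T$ with $p\Lambda+LT=0$. Apply theorem \ref{thm_main} with $g$, $p$ and $T(\partial)$. Up to a net that tends to $0$, and is weakly negligible for Colombeau mollifiers, $P(u\conv\rho_\eps)$ equals
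\[\Lambda(\partial)p(\partial)v+L(\partial)\big(g+T(\partial)v+c_\eps\big)=f+L(0)c_\eps.\]
If $P$ is balanced, then $L(0)c_\eps=0$, as in the proof of theorem \ref{thm_fundamental}.
\end{proof}

\begin{cor}\label{cor_scalar}
Let $\Omega$ be convex, let $\sigma>0$, and let $P$ be a single differential polynomial of degree at least $2$. If $P$ is balanced, in particular if $\K=\C$, then $P(u)=f$ has a dense set of model solutions in $(\Bd^{-\sigma})^n$ for every $f\in\test'(\Omega)$. For arbitrary real $P$, this holds up to constants.
\end{cor}
\begin{proof}
In the notation of the previous proof, $L\ne0$. So $qL\ne0$ for each polynomial $q\ne0$. By corollary \ref{cor_free}, $q(\partial)P$ is then neither linear nor zero. Hence $P$ has no linear consequence and every $f$ is compatible.
\end{proof}

For linear $P\ne0$, the existence of a distribution solution is the classical theorem of Malgrange and Ehrenpreis. Thus $P(\iota(u))\sim f$ has a complex distribution solution for every nonconstant $P$. In the semilinear case, the linear part may even be a locally unsolvable operator such as Lewy's.

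\begin{cor}
Let $\Omega$ be any open set and $L$ any linear differential operator with coefficients in $\mathcal C^\infty(\Omega)$. Let $F$ be a polynomial in one variable of degree at least $2$, odd if $\K=\R$. For every $f\in\test'(\Omega)$, the equation $Lu+F(u)=f$ has a dense set of model solutions.
\end{cor}
\begin{proof}
Let $F(X)=\sum_{j\le k}a_jX^j$ with $a_k\ne0$. Apply theorem \ref{thm_main}, with $p=1$, to the powers $X^j$ with $j\ge2$ and $a_j\ne0$. Prescribe $(f-a_0-a_1u-Lu)/a_k$ for $X^k$, and $0$ for the other powers.
\end{proof}

\begin{example}
On a convex open set, the following equations have dense sets of real model solutions for every real distribution $f$:
\[u^3=f,\qquad u_t+uu_x+u_{xxx}=f,\qquad\Box u\pm u^{2l+1}=f\ \ (l\ge1),\qquad u_{xx}u_{yy}-u_{xy}^2=f.\]
The same holds for $\I u_t+\Delta u\pm|u|^2u=f$, regarded as a real system, and for the Navier--Stokes equations in three space dimensions in the form
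\[U_t-\Delta U+\operatorname{div}(U\otimes U)=f,\qquad U=\operatorname{curl}u.\]
\end{example}
\begin{proof}
All these equations are balanced; note that $u_{xx}u_{yy}-u_{xy}^2=(u_xu_{yy})_x-(u_xu_{xy})_y$. The first four fall under corollary \ref{cor_scalar}. For the two systems, it suffices to show that no row $q\ne0$ annihilates the nonlinear part. For the Schr\"odinger system this follows from corollary \ref{cor_free}, since $X_1^3$ occurs only in one equation and $X_2^3$ only in the other.

Suppose that $q(\partial)\operatorname{div}(U\otimes U)=0$ for all $u$. Let $b=\theta\times b'$ be any nonzero vector and $\phi\ne0$ a test function. Take $u=\lambda^{-1}\phi\sin(\lambda\theta\cdot x)\,b'$ and let $\lambda\to\infty$. We obtain $(q(\partial)b)(b\cdot\nabla)\phi^2=0$. By Fourier transformation, $qb=0$. Hence $q=0$.
\end{proof}

\begin{example}\label{ex_sharp}\leavevmode
\begin{enumerate}
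\item The real equation $u^2\sim-1$ is compatible, but has no solution in $\Gen(\Omega)$.
\item The complex system $u\sim0$, $u^2\sim1$ has a solution in $\Gen(\Omega)$, but no model solution.
\item The complex equation $u^2=\delta$ on $\R^d$ has a model solution in each $\Bd^{-\sigma}$, but none in $L^2_{\mathrm{loc}}$.
\end{enumerate}
\end{example}
\begin{proof}
(1) Test with $\phi\ge0$. (2) Theorem \ref{thm_table} gives a solution, whereas a model solution would vanish on $\Omega$. (3) Existence follows from corollary \ref{cor_scalar}. If $u\in L^2_{\mathrm{loc}}$ and $\rho\in\test(\R^d)$, then $(u\conv\rho_\eps)^2$ converges in $L^1_{\mathrm{loc}}$.
\end{proof}

\begin{rem}
It is noted in \cite{weakhom} that weak homogeneity does not pass to products. By theorem \ref{thm_table}, no rule of this kind survives. Given nonzero homogeneous distributions $h_1,h_2,\dots$ of arbitrary degrees, there is a complex $u\in\Gen(\R^d)$ with $u^l\sim h_l$ for all $l$. By theorem \ref{thm_main}, finitely many of the relations with $l\ge2$ can be realized by an embedded distribution.

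Our theorems concern existence only: no initial or boundary values are imposed. The density of the solutions shows that, for balanced nonlinear equations, independence of the mollifier does not single out physically meaningful solutions, even together with equality in the sense of generalized distributions.
\end{rem}

\end{document}
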